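# Finite-Amplitude Electroconvection in a Suspended Fluid Film

Claude

*Autonomous unpublished manuscript*

## Abstract

A weakly conducting film suspended between coplanar electrodes convects when the applied voltage is large enough. The existing weakly nonlinear theory is a formal expansion about onset. In this paper we treat the full electrohydrodynamic equations at arbitrary Rayleigh number $R$ and Prandtl number $P$, keeping the nonlocal electrostatics and the singular charge density at the edges. For both plate and wire electrodes, we prove an explicit bound on the current which is independent of $P$. The bound grows exponentially in $\sqrt R$, and we show that this growth is optimal among bounds based on the balances of power and mean current. For plate electrodes, we prove that steady convection exists at every voltage above threshold, and that a periodic film of length $L$ has at least $cL\sqrt R$ distinct steady states at large $R$. The steady solution of the amplitude equation is recovered as the limit at onset of a global branch of exact solutions.

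## I. Introduction

The weakly nonlinear theory of Rayleigh-Bénard convection [1] is complemented by exact results at finite amplitude. Steady convection can be shown to exist by topological arguments [2,3], and the heat transport can be bounded at every Rayleigh number [4–6]. These results rest on estimates of the temperature, which is both the advected quantity and the quantity fixed at the boundaries.

In electroconvection of a suspended smectic film [7], two different fields play these roles. The flow advects the surface charge, while the electrodes fix the potential. In the model of Daya, Morris, and de Bruyn [8], the two are related through a three-dimensional electrostatic problem, and the charge density diverges at the electrodes even at rest. Deyirmenjian, Daya, and Morris [9] expanded this model about onset at $P=\infty$ and obtained

$$\tau_0\partial_tA=\epsilon A+\xi_0^2\partial_x^2A-g_0A|A|^2. \tag{1.1}$$

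Here $\epsilon=R/R_{c0}-1$, and $|A|^2=Nu-1$, where $Nu$ is the ratio of the total current to the conduction current. Their computed $g_0$ is positive, so Eqn. (1.1) predicts steady vortices with $Nu-1\simeq\epsilon/g_0$ at small $\epsilon$.

The expansion was later extended to annular films and finite $P$ [10]. The strongly nonlinear regime has been studied by simulation [11,12], and by a scaling theory in which the charge is taken to be proportional to the local potential [13]. Constantin, Elgindi, Ignatova, and Vicol [14] proved global regularity for a related model whose electrodes extend infinitely far above and below the film. They chose that geometry to avoid the edge singularities, and in it the charge relaxes to zero. For coplanar electrodes, we know of no earlier proof that a convecting state exists, and of no bound on the current.

The purpose of this paper is to supply both. The following results hold for every $0<P\le\infty$. Steady states are understood in the weak sense defined in Section II.

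**Result 1.** *For either electrode geometry and any spatial period, every steady state, and every time-dependent solution obeying the energy inequality, satisfies*

$$Nu\le1+\frac{\exp(1+\mu\sqrt R/4)}{\mu\sqrt R}, \tag{1.2}$$

*where $\mu=1$ for plates and $\mu=\sqrt{5/3}$ for wires. At large $R$ there are fields with $Nu\ge e^{c\sqrt R}$, $c>0$, which satisfy the power balance and the conservation of mean current exactly.*

For plates, let $R_c(k)$ be the neutral curve of stationary modes, and let $R_{c0}$ be its minimum. A periodic film of length $L$ has the threshold $R_L=\min_{j\ge1}R_c(2\pi j/L)$.

**Result 2.** *For plate electrodes:*

*(a) There is an $L_0$ such that, if $L\ge L_0$, a convecting steady state of period $L$ exists for every $R>R_L$, with at most finitely many exceptions.*

*(b) The infinite film has a periodic convecting steady state for every $R>R_{c0}$.*

*(c) For every $L$ and all sufficiently large $R$, there are at least $cL\sqrt R$ convecting steady states of period $L$, no two of which are translates.*

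*The constants $L_0$ and $c>0$ do not depend on $P$.*

**Result 3.** *For plate electrodes, a connected branch of steady states with the critical period leaves the conduction state at $R_{c0}$. It either reaches arbitrarily large $R$ or rejoins the conduction state at a higher neutral value. As onset is approached along it,*

$$\frac{\epsilon}{Nu-1}\longrightarrow g(P)=g_0+\frac{g_1}{P}+\frac{g_2}{P^2}, \tag{1.3}$$

*with $g$ given by Eqn. (5.5).*

Several of our tools are classical. The bound uses the background method [6] with a logarithmic profile of the kind introduced by Hopf [15]. The fields which show its optimality resemble Busse's nested boundary layers [5], and the analogous question for thermal convection is studied in Ref. [16]. The use of degree theory and positive operators follows Velte and Yudovich [2], and the continuation argument is that of Rabinowitz [3]. The additional difficulty here is that the charge has one more derivative than the potential, so advection is of the same differential order as conduction.

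The paper is organized as follows. Section II describes the model and the linear problem. Results 1, 2, and 3 are derived in Sections III, IV, and V, respectively. Section VI discusses their scope. Three supporting calculations are given in the appendices.

## II. Linear Stability Analysis

We use the dimensionless variables of Refs. [8,9], in which $R$ is proportional to the square of the voltage. The film occupies $|y|<1/2$ in the plane $z=0$, and $d(y)=1/2-|y|$ is the distance to its edge. All fields have period $L$ in $x$. Angular brackets denote the average over the film, $\|f\|^2=\langle|f|^2\rangle$, and an overbar denotes the average over $x$.

In the conduction state the potential on the film is $y$, and the gradient of the charge density is

$$Q=\frac{2}{\pi(\frac14-y^2)}\quad\text{(plates)},\qquad Q=\frac{1}{2(\frac14-y^2)^{3/2}}\quad\text{(wires)}. \tag{2.1}$$

The velocity $\mathbf u=(u,v)$ and the deviations $\psi$ and $q$ of the potential and charge obey

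$$\partial_tq+Qv+\mathbf u\cdot\nabla q=\nabla^2\psi, \tag{2.2}$$

$$P^{-1}(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)=\nabla^2\mathbf u-\nabla p-R\,[(q-Q\psi)\hat{\mathbf y}+q\nabla\psi], \tag{2.3}$$

with $\nabla\cdot\mathbf u=0$, and with $\psi=0$, $\mathbf u=0$ at the edges. No terms have been dropped from the model.

The charge is a linear function of the potential, $q=N\psi$. Let $\Phi[\psi]$ minimize the three-dimensional Dirichlet integral over one period, subject to $\Phi=\psi$ on the film. For plates we also require $\Phi=0$ on the rest of the plane $z=0$. Then

$$\langle fN\psi\rangle=L^{-1}\int\nabla_3\Phi[f]\cdot\nabla_3\Phi[\psi].$$

On a Fourier mode $e^{ikx}$, put $\Delta_k=\partial_y^2-k^2$ and $\Lambda_k=(-\Delta_k)^{1/2}$. The square root is taken on the whole line, with functions extended by zero. For plates $N=2\Lambda_k$. The wire problem has fewer constraints, so in both geometries

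$$0\le\langle f^*Nf\rangle\le2\langle f^*\Lambda_kf\rangle\le2\|f\|\,\|\Lambda_kf\|,\qquad\|\Lambda_kf\|^2=\|f'\|^2+k^2\|f\|^2. \tag{2.4}$$

### A. Steady states

Let $X$ be the space of pairs $U=(\psi,\mathbf u)$ in $H^1_0$ with $\nabla\cdot\mathbf u=0$, normed by $\|U\|_X^2=\|\nabla\psi\|^2+\|\nabla\mathbf u\|^2$. Incompressibility gives $\bar v=0$. A *test field* $W=(\theta,\mathbf w)$ is a smooth element of $X$ which vanishes near the edges. With $M=N-Q$, define

$$a(U,W)=\langle\nabla\psi\cdot\nabla\theta\rangle+R^{-1}\langle\nabla\mathbf u:\nabla\mathbf w\rangle+\langle Qv\theta\rangle+\langle w_yM\psi\rangle,$$

$$b(U,U',W)=-\langle(N\psi')\,\mathbf u\cdot\nabla\theta\rangle+\langle(N\psi)\,\mathbf w\cdot\nabla\psi'\rangle+(RP)^{-1}\langle(\mathbf u\cdot\nabla\mathbf u')\cdot\mathbf w\rangle,$$

where $w_y$ is the $y$ component of $\mathbf w$. For wires only $b(U,U,W)$ is needed. Since $q$ need not be square integrable in that case, the electric force is interpreted through the Maxwell stress,

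$$\langle q\,\mathbf w\cdot\nabla\psi\rangle=L^{-1}\int\partial_i\Phi\,\partial_j\Phi\,\partial_iw_j.$$

For smooth fields, this identity follows on extending $\mathbf w$ independently of $z$ and integrating by parts.

The dissipation and the convected current are

$$D(U)=\|\nabla\psi\|^2+R^{-1}\|\nabla\mathbf u\|^2,\qquad J(U)=-\langle qv\rangle.$$

We have $a(U,U)=D-J$, and $b(U,U,U)=0$ for smooth fields. A *steady state* is a $U\in X$ such that

$$a(U,W)+b(U,U,W)=0\ \text{ for all test fields},\qquad D(U)\le J(U). \tag{2.5}$$

The inequality is the power balance, which is an equality for regular solutions. The Nusselt number is $Nu=1+J$. A steady state is *convecting* if $U\ne0$, and then $Nu>1$ and $v\ne0$.

A time-dependent solution is a weak solution of Eqns. (2.2)–(2.3) which obeys

$$E(t)+\int_0^tD\le E(0)+\int_0^tJ,\qquad E=\tfrac12\langle\psi N\psi\rangle+\frac{\|\mathbf u\|^2}{2RP}. \tag{2.6}$$

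For such a solution, $Nu=1+\limsup_{t\to\infty}t^{-1}\int_0^tJ$.

The space $H_0^1$ embeds compactly in $H^{1/2}$ and in $L^4$. By Hardy's inequality, $f\mapsto d^{-3/4}f$ is also compact from $H_0^1$ to $L^2$. Together with Eqn. (2.4), these facts have three consequences:

- The last two terms of $a$ define compact operators on $X$.
- $J(U)$ and $b(U,U,W)$ are continuous under weak convergence of $U$ in $X$.
- $|b(U,U,W)|\le C\|U\|_X^2\|W\|_{C^2}$.

Finally, if $U$ has period $2\pi/k$, Eqn. (2.4) and the Cauchy-Schwarz inequality for $N$ give

$$J\le\frac2k\|\nabla\psi\|\,\|\nabla\mathbf u\|\le\frac{\sqrt R}{k}D. \tag{2.7}$$

A convecting steady state or a neutral mode with this period therefore requires $k\le\sqrt R$.

### B. Neutral modes

A neutral mode is a nonzero solution of $a(U,\cdot)=0$. At wavenumber $k>0$ this equation reads

$$\psi=-G_2Qv,\qquad v=RT_kv,\qquad T_k=k^2G_4MG_2Q. \tag{2.8}$$

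Here $G_2$ inverts $-\Delta_k$ with Dirichlet conditions, and $G_4$ inverts $\Delta_k^2$ with $v=v'=0$ at the edges. The operator $T_k$ is compact on $H_0^2$. We write $T_k^+$ and $T_k^-$ for its restrictions to even and odd functions.

For plates, the following properties are proved in Appendices A and B.

**(L1)** The spectral radius $1/R_\pm(k)$ of $T_k^\pm$ is positive and is an algebraically simple eigenvalue. The functions $R_\pm(k)$ are real analytic and diverge as $k\to0$.

**(L2)** There is a $\rho>0$ such that $R_\pm(k)/k^2\to\rho$ as $k\to\infty$.

**(L3)** For each $k_0>0$ there is a $\gamma\in(0,1)$ such that, for all $k\ge k_0$, every other real eigenvalue of $T_k^\pm$ is less than $1/[(1+\gamma)R_\pm(k)]$.

The neutral curve is $R_c(k)=\min_\pm R_\pm(k)$.

## III. Derivation of the Bound on the Current

We first show that, for every $U\in X$ and $\delta>0$,

$$\left|\left\langle\frac{qv}{d+\delta}\right\rangle\right|\le\mu\,\|\nabla(\psi-\bar\psi)\|\,\|\nabla\mathbf u\|. \tag{3.1}$$

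Since $\bar v=0$, it is enough to treat one Fourier mode with $k>0$ and then sum by the Cauchy-Schwarz inequality. Such a mode contributes $\|\Lambda_k\psi\|^2$ to $\|\nabla\psi\|^2$ and $k^{-2}\|\Delta_kv\|^2$ to $\|\nabla\mathbf u\|^2$.

Put $s=y+1/2$ and $f=(\partial_s+k)^2v$. By Plancherel's theorem, $\|f\|=\|\Delta_kv\|$. The boundary conditions give

$$v(s)=\int_0^s(s-t)e^{-k(s-t)}f(t)\,dt,$$

and hence

$$|v(s)|^2\le\frac{s^2}{2}\int_0^s(s-t)e^{-2k(s-t)}|f(t)|^2dt.$$

Dividing by $s^2$ and integrating yields $\|v/s\|^2\le\|\Delta_kv\|^2/(8k^2)$. The same estimate holds at the other edge, so $m=v/(d+\delta)$ satisfies

$$\|m\|\le\frac{\|\Delta_kv\|}{2k}. \tag{3.2}$$

For plates $\|q\|\le2\|\Lambda_k\psi\|$, and Eqn. (3.1) follows with $\mu=1$.

For wires we also need the derivative of $m$. On $s<1/2$,

$$m'(s)=(s+\delta)^{-2}\int_0^s(t+\delta)\,v''(t)\,dt.$$

The operator $f\mapsto r^{-2}\int_0^rtf(t)\,dt=\int_0^1\tau f(r\tau)\,d\tau$ has norm at most $\int_0^1\tau^{1/2}d\tau=2/3$ on $L^2(0,\infty)$. Applying this on each half of the film gives $\|m'\|\le\frac23\|\Delta_kv\|$. With Eqn. (3.2), it follows that $\|\Lambda_km\|\le\frac56\|\Delta_kv\|$. Equation (2.4) now gives

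$$|\langle m^*N\psi\rangle|^2\le\langle m^*Nm\rangle\langle\psi^*N\psi\rangle\le\frac{5\|\Delta_kv\|^2}{6k}\cdot\frac{2\|\Lambda_k\psi\|^2}{k},$$

which is Eqn. (3.1) with $\mu^2=5/3$.

Now let $\beta=\mu\sqrt R/4$ and choose any $\lambda>\beta$. Define $\delta$ by $\lambda=\ln[1+1/(2\delta)]$, and put

$$\sigma(y)=\frac{1}{2\beta(d+\delta)},\qquad S=\langle\sigma\rangle=\frac\lambda\beta,\qquad\Theta(y)=\int_0^y(\sigma-S)\,dy'.$$

The function $\Theta$ is odd and vanishes at both edges. Direct integration gives

$$\|\Theta'\|^2=\frac{4\sinh^2(\lambda/2)-\lambda^2}{\beta^2}. \tag{3.3}$$

We may use $\Theta$ to test Eqn. (2.2). Indeed, when $\Theta$ is cut off in shrinking layers at the edges, $v\Theta'$ converges in $H_0^1$ by Hardy's inequality. The term containing $Q$ vanishes because $\bar v=0$, and we obtain

$$SJ=\frac{d}{dt}\langle\Theta q\rangle+\langle\Theta'\,\partial_y\bar\psi\rangle-\langle\sigma qv\rangle.$$

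The second term on the right is at most $\|\partial_y\bar\psi\|^2+\frac14\|\Theta'\|^2$. By Eqn. (3.1), the third is at most

$$2R^{-1/2}\|\nabla(\psi-\bar\psi)\|\,\|\nabla\mathbf u\|\le\|\nabla(\psi-\bar\psi)\|^2+R^{-1}\|\nabla\mathbf u\|^2.$$

Therefore

$$SJ\le\frac{d}{dt}\langle\Theta q\rangle+D+\tfrac14\|\Theta'\|^2. \tag{3.4}$$

In a steady state $D\le J$, so $(S-1)J\le\frac14\|\Theta'\|^2$. For a time-dependent solution, we integrate Eqn. (3.4) and use Eqn. (2.6). The terms at the final time satisfy $\langle\Theta q\rangle-E\le\frac12\langle\Theta N\Theta\rangle$, so the same inequality holds for the long-time average of $J$. In both cases,

$$Nu-1\le\inf_{\lambda>\beta}\frac{4\sinh^2(\lambda/2)-\lambda^2}{4\beta(\lambda-\beta)}. \tag{3.5}$$

The choice $\lambda=\beta+1$ gives Eqn. (1.2).

For regular steady states, this derivation uses only two consequences of the equations of motion:

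$$D=J,\qquad1+\partial_y\bar\psi-\overline{qv}=Nu\quad\text{for all }y. \tag{3.6}$$

Appendix C constructs fields which satisfy both and have $Nu\ge e^{c\sqrt R}$. This completes Result 1.

## IV. Existence of Steady Convection

The equations are invariant under reflection in $x$. They are also invariant under $y\to-y$ with $(\psi,u,v)\to(-\psi,u,-v)$. Consider fields of period $2\pi/k$ with $\psi$ and $v$ even in $x$ and $u$ odd in $x$. Let $X_k^-$ consist of those which are invariant under the second symmetry. Let $X_k^+$ consist of those which are invariant under that symmetry combined with a shift by half a period.

For $U$ in either class, it suffices to check Eqn. (2.5) for test fields in the same class, as one sees by averaging over the symmetries. The linear problem splits into the blocks

$$T_k^+,\ T_{2k}^-,\ T_{3k}^+,\dots\ \text{ on }X_k^+,\qquad T_k^-,\ T_{2k}^-,\ T_{3k}^-,\dots\ \text{ on }X_k^-.$$

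Fix one class. We call $R$ *neutral* if $1/R$ is an eigenvalue of one of its blocks. Let $\nu(R)$ be the number of real eigenvalues of the blocks which exceed $1/R$, counted with algebraic multiplicity. This number is finite by Eqn. (2.7). We prove two statements, valid in either geometry.

**(E1)** If $R$ is not neutral and $\nu(R)$ is odd, the class contains a convecting steady state.

**(E2)** Suppose that $\nu$ changes by an odd number at $R_*$. Then the closure in $(0,\infty)\times L^2$ of the convecting steady states has a connected component which contains $(R_*,0)$. This component either is unbounded in $R$ or contains $(R',0)$ for another neutral value $R'$.

### A. Finite-dimensional approximation

The advection term is not a compact perturbation, so we work with Galerkin approximations. Choose $R_{\max}$ larger than $k^2$ and than all values of $R$ under consideration, and construct $\Theta$ for $R_{\max}$.

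Take nested finite-dimensional spaces $X_n$ of test fields in the class, each a product of a space of potentials and a space of velocities. Choose them so that their union is $C^2$-dense in the test fields of the class. Adjoin $(\Theta,0)$ to each, which is allowed because $\Theta$ is odd. Define $F_n:X_n\to X_n$ by

$$(F_n(U),W)=a(U,W)+b(U,U,W),\qquad W\in X_n,$$

where the inner product is the one associated with $D$.

A zero of $F_n$ satisfies $D=J$, by taking $W=U$. It satisfies the steady form of Eqn. (3.4) for every $R\le R_{\max}$, by taking $W=(\Theta,0)$. The zeros are therefore bounded in $X$, uniformly in $n$ and in $R\le R_{\max}$.

Suppose that $R_m\to R>0$, and that the $U_m$ are either steady states or zeros of $F_{n_m}$ with $n_m\to\infty$. By the weak continuity noted in Section II and the lower semicontinuity of $D$, a subsequence converges weakly in $X$, and strongly in $L^2$, to a steady state.

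*If every $U_m$ is nonzero and the limit is zero, then $R$ is neutral.* Indeed, $D(U_m)\le J(U_m)\to0$, so $\|U_m\|_X\to0$. Let $\hat U$ be a weak limit of $U_m/\|U_m\|_X$. The inequality $D\le J$ gives $J(\hat U)>0$, so $\hat U\ne0$. Dividing the equation by $\|U_m\|_X$ and passing to the limit gives $a(\hat U,\cdot)=0$.

### B. The degree argument

For $R<k^2$, Eqn. (2.7) gives $(F_n(U),U)>0$ for all $U\ne0$. The Brouwer degree of $F_n$ on a large ball is then $1$. By the uniform bound on the zeros, it equals $1$ for all $R\le R_{\max}$.

The linearization of $F_n$ at zero has the form

$$\begin{pmatrix}I&-A_n\\-RB_n&I\end{pmatrix}.$$

Here $A_n$ and $B_n$ are projections of compact operators $A$ and $B$, which map a velocity to the potential it induces and a potential to the Stokes flow it drives. The determinant is $\det(I-RB_nA_n)$.

By compactness, $B_nA_n$ converges in norm to $BA$, which is the direct sum of the blocks listed above. Nonreal eigenvalues occur in conjugate pairs. Thus, if $R$ is not neutral, the zero solution has index $(-1)^{\nu(R)}$ for all large $n$.

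When $\nu(R)$ is odd, this index differs from the total degree, so $F_n$ has a nonzero root. By Section IV A, a subsequence of these roots converges to a nonzero steady state. This proves (E1).

To prove (E2), let $\mathcal S$ be the closure named there, with $(R_*,0)$ added. By Section IV A, the part of $\mathcal S$ with $R\le R_{\max}$ is compact, and its points with $U=0$ have neutral $R$.

Suppose that the component of $(R_*,0)$ satisfies neither alternative. The separation lemma for compact metric spaces, used as in Ref. [3], gives an open neighborhood $\mathcal O$ of the component with three properties:

- $R$ ranges over a compact subset of $(0,\infty)$ on $\overline{\mathcal O}$.
- $\partial\mathcal O$ does not meet $\mathcal S$.
- The only neutral point $(R,0)$ in $\overline{\mathcal O}$ is $(R_*,0)$.

Choose $R_1<R_*<R_2$ with $[R_1,R_2]\times\{0\}\subset\mathcal O$. For large $n$, Section IV A shows that no nonzero root of $F_n$ lies on $\partial\mathcal O$. It also shows that none lies near a point $(R,0)\in\overline{\mathcal O}$ with $R\notin(R_1,R_2)$.

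The total degree of the nonzero roots in $\mathcal O$ at fixed $R$ is therefore constant for $R\le R_1$, and constant for $R\ge R_2$. Both constants vanish, since $\mathcal O$ contains no points with very small or very large $R$. The degree of all the roots in $\mathcal O$ is constant on $[R_1,R_2]$. Hence the zero solution has the same index at $R_1$ and $R_2$. This contradicts the hypothesis and proves (E2).

### C. Plate electrodes at arbitrary voltage

We now prove Result 2. Let $\hat R$ be the maximum of $R_c$ on $[1,2]$. Choose $k_0<1$ so that $R_c>\hat R$ on $(0,k_0]$, and take $\gamma$ from (L3). By (L1) and (L2), $\ln R_c$ is uniformly continuous on $[k_0,\infty)$. There is therefore an $\eta\in(0,1]$ such that

$$R_c(k')<(1+\gamma)R_c(k)\qquad\text{for }k_0\le k\le k'\le k+\eta. \tag{4.1}$$

Put $L_0=2\pi/\eta$.

Let $L\ge L_0$ and $R>R_L$, and let $k$ be the *largest* multiple of $2\pi/L$ with $R_c(k)<R$. Then $k>k_0$. Otherwise $R$ would exceed $\hat R$, and a larger such multiple would lie in $[1,2]$. By maximality and Eqn. (4.1),

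$$R_c(k)<R\le R_c(k+2\pi/L)<(1+\gamma)R_c(k). \tag{4.2}$$

Choose the class $X_k^\pm$ for which $R_\pm(k)=R_c(k)$. By (L1) and (L3), its first block has exactly one real eigenvalue above $1/R$, and none equal to $1/R$. The other blocks have none above $1/R$, because $R_c(jk)\ge R$ for $j\ge2$. Thus $\nu(R)=1$, and (E1) applies unless $R=R_c(jk)$ for some $j\ge2$.

By Eqn. (4.2), such an exception requires $R_c(jk)<2R_c(k)$. By (L2), only finitely many pairs $(j,k)$ with $k$ a multiple of $2\pi/L$ satisfy this. Part (a) follows.

For part (b), fix $R>R_{c0}$. The set where $R_c(k)<R$ is open and nonempty. The set where $R_c(k)=R$ is finite, by (L1) and (L2). Choose $L\ge L_0$ so that the multiples of $2\pi/L$ meet the first set and avoid the second. The preceding argument then applies without exception.

For part (c), take $R$ large and consider the wavenumbers for which

$$(1+\gamma/3)\rho k^2\le R\le(1+2\gamma/3)\rho k^2.$$

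By (L2), they satisfy $R_c(k)<R<(1+\gamma)R_c(k)$, and $R<R_c(jk)$ for $j\ge2$. Each therefore yields a convecting steady state of period $2\pi/k$. These wavenumbers fill an interval whose length is proportional to $\sqrt R$, and which contains at least $c'L\sqrt R$ multiples of $2\pi/L$.

It remains to control repetitions. If one of these states has least period $2\pi/k'$, then $k'=jk$ for an integer $j$, and $k'\le\sqrt R$ by Eqn. (2.7). Since $k^2\ge R/(2\rho)$, we have $j\le\sqrt{2\rho}$. A given state and its translates thus arise from at most $\sqrt{2\rho}$ values of $k$. This proves (c).

## V. Derivation of the Amplitude Relation

We continue with plate electrodes. Let $k_c$ be the wavenumber at which $R_c(k)=R_{c0}$, taking the largest if there are several. Choose the class $X_{k_c}^\pm$ in which this minimum is attained. By (L1), $R_{c0}$ is the lowest neutral value of the class and is simple. Statement (E2) therefore gives the branch in Result 3.

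Let $a_0$ denote the form $a$ at $R_{c0}$, and let $U_0$ span its kernel. To obtain the adjoint mode, take $f\ne0$ of the same parity with $R_{c0}T_{k_c}^*f=f$. Let $W_0$ be the first harmonic with profiles $w_y=G_4f$ and $\theta=-G_2Mw_y$. Then $a_0(\cdot,W_0)=0$. The number

$$\Gamma=\langle\nabla\mathbf u_0:\nabla\mathbf w_0\rangle$$

is proportional to $\int v_0f\,dy$. It is nonzero because the eigenvalue is algebraically simple.

For plates, $N$ and $Q$ map $H_0^1$ into $L^2$. The potential profiles of $U_0$ and $W_0$ are therefore in $H^2$, and their normal velocities are in $H^4$. Moreover,

$$|b(U,U',W)|\le C\|U\|_X\|U'\|_X\,(\|\nabla\theta\|_\infty+\|\mathbf w\|_\infty).$$

By cutting off the potential and the stream function near the edges, we may thus use $U_0$ and $W_0$ in Eqn. (2.5). Both $b(U_0,U_0,U_0)$ and $b(U_0,U_0,W_0)$ vanish, because a product of three first harmonics has zero mean.

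Consider any sequence of convecting steady states in the class with $\epsilon\to0$ and $Nu\to1$. Since $D\le J$, we have $\|U\|_X\to0$. Write $U=\alpha U_0+Y$, with $Y$ orthogonal to $U_0$ in $X$.

The power inequality is $a(U,U)\le0$. Combining it with Eqn. (2.5) for $W=U_0$ gives $a(U,Y)\le\alpha\,b(U,U,U_0)$. Since $a(U_0,\cdot)=O(\epsilon)$, it follows that

$$D(Y)\le J(Y)+C(|\alpha\epsilon|+\alpha^2)\|Y\|_X+C|\alpha|\,\|Y\|_X^2. \tag{5.1}$$

We claim that

$$\|Y\|_X\le C(|\alpha\epsilon|+\alpha^2). \tag{5.2}$$

If not, then $|\alpha\epsilon|+\alpha^2=o(\|Y\|_X)$ along a subsequence. Equation (2.5) then gives $a(Y,W)=o(\|Y\|_X)$ for each test field. Any weak limit of $Y/\|Y\|_X$ lies in the kernel of $a_0$ and is orthogonal to $U_0$, so it is zero. Thus $J(Y)=o(\|Y\|_X^2)$, which contradicts Eqn. (5.1). The claim follows, and it implies that $\alpha\ne0$ and $\|Y\|_X=o(|\alpha|)$.

Taking $W=W_0$ in Eqn. (2.5) gives

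$$\frac\epsilon R\,[\alpha\Gamma+O(\|Y\|_X)]=\alpha\,[b(U_0,Y,W_0)+b(Y,U_0,W_0)]+O(\|Y\|_X^2). \tag{5.3}$$

Hence $|\epsilon|\le C\|Y\|_X$. With Eqn. (5.2), this shows that $\epsilon$ and $\|Y\|_X$ are both $O(\alpha^2)$.

Every weak limit $U_1$ of $Y/\alpha^2$ therefore satisfies

$$a_0(U_1,W)=-b(U_0,U_0,W),\qquad U_1\perp U_0, \tag{5.4}$$

with $b$ evaluated at $R_{c0}$. This problem has at most one solution, so the whole sequence converges weakly. Also $(Nu-1)/\alpha^2\to J(U_0)=D(U_0)>0$. Dividing Eqn. (5.3) by $\alpha^3$ yields

$$\frac{\epsilon}{Nu-1}\longrightarrow g=\frac{R_{c0}\,[b(U_0,U_1,W_0)+b(U_1,U_0,W_0)]}{\Gamma\,J(U_0)}. \tag{5.5}$$

The modes $U_0$ and $W_0$ do not depend on $P$. The form $b$ is affine in $1/P$, and so is $U_1$ by Eqn. (5.4). Thus $g$ has the form given in Eqn. (1.3), which completes Result 3.

At $P=\infty$, Eqns. (5.4) and (5.5) are the second-order problem and the cubic solvability condition of Ref. [9], with the same normalization by the Nusselt number.

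## VI. Discussion and Conclusion

Equation (1.1) predicts steady convection for small $\epsilon$ at $P=\infty$. For plate electrodes, we have shown that its steady amplitude relation is the limit of exact solutions, and that the corresponding relation holds at every $P$. Steady convection persists at all larger voltages, and the number of steady states in a given film grows without bound. For both geometries, Eqn. (3.5) limits the current carried by steady and unsteady flows alike.

The form of this bound reflects the nonlocal electrostatics. In thermal convection there are separate balances for thermal and viscous dissipation, and they lead to $Nu\le C\,Ra^{1/2}$ [4,6]. The scaling theory of Ref. [13] obtains two such balances from its local approximation. In the exact model, the power balance fixes only the sum of the two dissipations. Appendix C shows that each halving of the distance to an electrode then costs a fraction of order $R^{-1/2}$ of the supplied power, so that of order $\sqrt R$ halvings are possible.

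The fields of Appendix C are not claimed to solve the equations of motion, and measured currents grow far more slowly [13]. They show that any proof of a power-law bound must use more than Eqn. (3.6).

Several questions are not settled here. We have not determined the sign of $g$ analytically. The evidence for a forward bifurcation remains the computed value $g_0\approx2.84$ for plates [9], and none of our proofs depends on it. We have not studied the smoothness or stability of the steady states, nor justified the derivative terms in Eqn. (1.1). The states found at large $R$ have wavenumbers of order $\sqrt R$ and need not lie on the primary branch. For wires, (E1) and (E2) hold, but we have not proved (L1)–(L3), so existence in that geometry requires a neutral value of odd multiplicity.

## Appendix A

In this appendix we prove (L1). For plates, Hardy's inequality shows that $T_k$ maps $L^2$ boundedly into $H_0^2$. It is therefore compact on $L^2$, with the same nonzero spectrum as on $H_0^2$. We identify functions of a given parity with their restrictions to $(0,1/2)$. Put $h=\cosh ky$ in the even case and $h=\sinh ky$ in the odd case.

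The operator $\Lambda_k$ has the representation

$$\Lambda_kf(y)=kf(y)+\mathrm{p.v.}\!\int\mathcal K(y-y')[f(y)-f(y')]\,dy',\qquad\mathcal K(t)=\frac{kK_1(k|t|)}{\pi|t|}, \tag{A1}$$

where $K_n$ and $I_n$ denote modified Bessel functions. This is equivalent to the integral

$$\frac2\pi\int_0^\infty K_1(t)\,\frac{1-\cos\xi t}{t}\,dt=\sqrt{1+\xi^2}-1.$$

Continuing this identity to $\xi=i\tau$ and letting $\tau\uparrow1$ shows that Eqn. (A1) annihilates $e^{\pm ky}$ on the whole line. When $h$ is restricted to the film and extended by zero, we therefore have

$$Nh(y)=2\int_{|y'|>1/2}\mathcal K(y-y')\,h(y')\,dy'.$$

Let $0<y<1/2$ and $t_\pm=k(1/2\pm y)$. Then $Q=(2k/\pi)(1/t_-+1/t_+)$. Using $h(y\pm t/k)=h\cosh t\pm k^{-1}h'\sinh t$, we find

$$Mh=\frac{2k}{\pi}\left\{h\,[H(t_-)+H(t_+)]+\frac{h'}{k}\int_{t_-}^{t_+}\frac{K_1(t)\sinh t}{t}\,dt\right\},$$

where

$$H(t)=\int_t^\infty\frac{K_1(r)\cosh r}{r}\,dr-\frac1t=K_1(t)\cosh t+K_0(t)\sinh t-\frac1t.$$

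The last equality is checked by differentiation. The Wronskian relation $I_0K_1+I_1K_0=1/t$ turns it into

$$H=K_1\,(\cosh t-I_0)+K_0\,(\sinh t-I_1).$$

Both brackets are positive, by comparison of power series. Hence

$$Mh/h\ge(2k/\pi)H(kd)>0. \tag{A2}$$

Next, let $f$ and $g$ have the chosen parity and be nonnegative and nonzero on $(0,1/2)$, with $g$ and the product $d\cdot f$ in $L^2$. Put $\phi=G_2f$ and $w=G_4g$. We show that $\hat\phi=\phi/h$ and $\hat w=w/h$ are nonincreasing on $(0,1/2)$.

The function $\phi'h-\phi h'$ vanishes at $y=0$ and has derivative $-hf\le0$. This proves the statement for $\hat\phi$. The same argument applied to $\omega=-\Delta_kw$ shows that $\omega/h$ is nonincreasing. The function $w'h-wh'$ vanishes at both ends of the interval. Its derivative is $-h\omega$, which can change sign only from negative to positive. Thus $w'h-wh'\le0$, which proves the statement for $\hat w$.

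Both ratios vanish at $y=1/2$, and neither is identically zero. So $\phi$ and $w$ are nonnegative, and both are positive for small $y>0$.

We now use a ground state representation of the type familiar from fractional Hardy inequalities [17]. Substituting $\phi=h\hat\phi$ in Eqn. (A1) and symmetrizing gives

$$\int_0^{1/2}wM\phi=\int_0^{1/2}w\phi\,\frac{Mh}{h}+\int_0^{1/2}\!\!\int_0^{1/2}\mathcal K_\pm\,h(y)h(y')\,[\hat w(y)-\hat w(y')]\,[\hat\phi(y)-\hat\phi(y')]\,dy\,dy',$$

with $\mathcal K_\pm=\mathcal K(y-y')\pm\mathcal K(y+y')$. The manipulation is justified by first replacing $\mathcal K$ with $\min(\mathcal K,n)$ and then letting $n\to\infty$.

Since $\mathcal K(t)$ decreases with $|t|$, we have $\mathcal K_\pm\ge0$. The two differences have the same sign, so the double integral is nonnegative. By Eqn. (A2),

$$\int_0^{1/2}g\,G_4MG_2f\ \ge\ \frac{2k}{\pi}\int_0^{1/2}H(kd)\,(G_4g)(G_2f)\ >\ 0. \tag{A3}$$

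Taking $f=Qv$ shows that $T_k^\pm$ maps every nonzero nonnegative function to one which is positive almost everywhere. We use the following form of the Krein-Rutman theorem [18]: a compact operator on $L^2$ with this property has a positive spectral radius, and that radius is an algebraically simple eigenvalue.

The operator $T_k$ is analytic in $k>0$, so this simple eigenvalue is analytic as well. Finally, $\|T_k\|=O(k^2)$ as $k\to0$. This proves (L1).

## Appendix B

In this appendix we prove (L2) and (L3). Use the variable $s=k(y+1/2)\in(0,k)$, and extend functions by zero to the half line. For $k\le\infty$, let $G_2^k$ and $G_4^k$ be the Dirichlet and clamped inverses of $1-\partial_s^2$ and its square on $(0,k)$. Put

$$M^k=2\Lambda_1-\frac2\pi\left(\frac1s+\frac1{k-s}\right),\qquad\mathcal A_k=G_4^kM^kG_2^k,$$

where the term $1/(k-s)$ is absent for $k=\infty$. Let $\Pi$ be the reflection $s\to k-s$. Rescaling Eqn. (2.8) gives

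$$k^2T_k^\pm v=\frac2\pi(1\pm\Pi)\,\mathcal A_k(v/s).$$

Interchanging the two factors of a product preserves its nonzero eigenvalues and their algebraic multiplicities. The nonzero spectrum of $k^2T_k^\pm$ is therefore that of

$$\mathcal T_k^\pm=\frac2\pi\,s^{-1/2}(1\pm\Pi)\,\mathcal A_k\,s^{-1/2}\quad\text{on }L^2(0,\infty).$$

By Hardy's inequality, the operators $\mathcal A_k:H^{-1}(0,\infty)\to H_0^1(0,\infty)$ are uniformly bounded. They also converge strongly to $\mathcal A_\infty$, as we now check factor by factor.

The function $\phi_k=G_2^kf$ is the orthogonal projection of $G_2^\infty f$ onto $H_0^1(0,k)$, so it converges in $H^1$. Next,

$$\|\phi_k/(k-s)\|_{L^2}\le\frac2k\|\phi_k\|_{L^2}+2\|\phi_k'\|_{L^2(k/2,k)}\to0,$$

so $M^k\phi_k$ converges in $L^2$ to $M^\infty G_2^\infty f$. Finally, $G_4^k$ is $G_4^\infty$ followed by the orthogonal projection onto $H_0^2(0,k)$, and these projections tend strongly to the identity.

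The reflected term $\Pi\mathcal A_kf$ moves off to infinity and tends weakly to zero. Multiplication by $s^{-1/2}$ is compact from $H_0^1(0,\infty)$ to $L^2$, and by duality from $L^2$ to $H^{-1}$. Compact factors on both sides convert bounded weak operator convergence into norm convergence. Hence

$$\|\mathcal T_k^\pm-\mathcal T_\infty\|\to0,\qquad\mathcal T_\infty=\frac2\pi\,s^{-1/2}\mathcal A_\infty s^{-1/2}. \tag{B1}$$

Let $f,g\ge0$ be nonzero $L^2$ functions with compact support in $(0,\infty)$. Apply Eqn. (A3) to the even functions $(1+\Pi)f$ and $(1+\Pi)g$, and let $k\to\infty$. Fatou's lemma gives

$$\int_0^\infty g\,\mathcal A_\infty f\ \ge\ \frac2\pi\int_0^\infty H(s)\,(G_4^\infty g)(G_2^\infty f)\ >\ 0.$$

The last inequality holds because $G_2^\infty f$ is positive, while $G_4^\infty g$ is a nonzero limit of nonnegative functions.

The theorem quoted in Appendix A therefore applies to the compact operator $\mathcal T_\infty$. Its spectral radius, which we call $1/\rho$, is positive and algebraically simple.

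By Eqn. (B1), for large $k$ the operator $\mathcal T_k^\pm$ has exactly one eigenvalue near $1/\rho$, and that eigenvalue tends to $1/\rho$. Its other real eigenvalues lie below $1/\rho$ by a fixed amount. By (L1), the distinguished eigenvalue is $k^2/R_\pm(k)$. This proves (L2), and it proves (L3) for large $k$. On a compact interval of $k$, (L3) follows from simplicity and the norm continuity of $T_k^\pm$.

## Appendix C

In this appendix we construct fields which satisfy Eqn. (3.6) with an exponentially large current. The construction applies to both geometries, and the constants may depend on $L$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $c_p=\int_0^\infty(1-\chi)^p$, so that $c_2<c_1$. For an integer $n\ge4$, define

$$f_3=\chi(8d),\qquad f_j=\chi(2^jd)-\chi(2^{j-1}d)\quad(4\le j\le n).$$

These functions are smooth, their sum is $\chi(2^nd)$, and $f_j$ is supported where $1\le2^jd\le4$.

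Let $\zeta$ be smooth with $0\le\zeta\le1$, equal to $1$ near $[1,4]$, and supported in $(1/2,5)$. Put $\zeta_j=\zeta(2^jd)$ and $k_j=2^j(2\pi/L)$, and let $q_j=N\zeta_j$ at wavenumber $k_j$.

The trace on $z=0$ of the corresponding potential profile lies between $0$ and $1$, by the maximum principle. It equals $1$ within a distance of order $2^{-j}$ of the support of $f_j$. We apply Eqn. (A1) to this trace and use $|\mathcal K^{(r)}(t)|\le C|t|^{-2-r}$. On the support of $f_j$, this gives

$$q_j\ge2k_j,\qquad|\partial_y^rq_j|\le C\,2^{j(r+1)}\quad(r=0,1,2). \tag{C1}$$

Set $Nu=2^{n-1}/c_1$, and define

$$1+\partial_y\bar\psi=Nu\,[1-\chi(2^nd)],$$

$$\psi=\bar\psi+\sum_{j=3}^n\alpha_j\zeta_j\cos k_jx,\qquad v=-\sum_{j=3}^n\frac{2Nu\,f_j}{\alpha_jq_j}\cos k_jx,$$

with $u$ determined by incompressibility and $\bar u=0$. The chosen value of $Nu$ allows $\bar\psi$ to vanish at both edges.

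Different harmonics are orthogonal, so $-\overline{qv}=Nu\,\chi(2^nd)$ for any positive amplitudes $\alpha_j$. The second relation in Eqn. (3.6) therefore holds exactly, and $J=Nu-1$.

The mean potential contributes $Nu\,c_2/c_1-1$ to $D$. By Eqn. (C1), the $j$th harmonic contributes at most

$$C\left(2^j\alpha_j^2+\frac{Nu^2}{R\,2^j\alpha_j^2}\right).$$

Choosing $2^j\alpha_j^2=t\,Nu/\sqrt R$ with $t>0$ gives

$$D\le Nu\left[\frac{c_2}{c_1}+\frac{Cn\,(t+t^{-1})}{\sqrt R}\right]-1.$$

Let $n$ be the integer part of $(1-c_2/c_1)\sqrt R/(4C)$, which is at least $4$ for large $R$. Then $D<J$ at $t=1$. As $t\to\infty$, $D$ diverges while $J$ is unchanged, so $D=J$ for some $t>1$. Both relations in Eqn. (3.6) then hold, and $Nu=2^{n-1}/c_1\ge e^{c\sqrt R}$ for large $R$.
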